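# A rotation proof of the proper equivariant stable model structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Degrijse, Hausmann, Lück, Patchkoria and Schwede proved that orthogonal $G$-spectra, for any Lie group $G$, form a monoidal stable model category whose equivalences are detected on compact subgroups. We give a short proof of the full theorem. Its core is one explicit rotation of linear isometries. The proof does not use the Wirthmüller isomorphism, homotopy invariance of induction, the flatness theorem, or the stable model structure for compact groups.

## 1. The theorem and what is new

Spaces are compactly generated weak Hausdorff. Throughout, $G$ is a Lie group, $H$ and $K$ denote compact subgroups, and representations are orthogonal and finite-dimensional.

A *$G$-spectrum* is an orthogonal spectrum with a continuous $G$-action. For an $H$-representation $V$, the space $X(V)$ carries the diagonal $H$-action. For $k,m\ge0$ put
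$$\pi^H_{k-m}X=\operatorname{colim}_V\ \pi_k\operatorname{map}_*^H\big(S^V,X(V\oplus\mathbb R^m)\big),$$
where $V$ runs through a complete $H$-universe.

For a family $\mathcal F$ of closed subgroups of a Lie group, an *acyclic $\mathcal F$-fibration* is an equivariant map that is an acyclic Serre fibration on $\Delta$-fixed points for all $\Delta\in\mathcal F$. An *$\mathcal F$-cofibration* is a map with the left lifting property against these. Equivalently, it is a retract of a relative cell complex with isotropy in $\mathcal F$. We write $\mathcal Com$ for the family of compact subgroups, and say *$G$-cofibration* for the family of all closed subgroups of $G$.

The following definitions are those of [DHLPS]. A morphism $f\colon X\to Y$ of $G$-spectra is:

* a *$\pi_*$-isomorphism* if $\pi_*^H(f)$ is bijective for all compact $H$;
* a *level fibration* (*level equivalence*) if every $f(V)^H$ is a Serre fibration (weak equivalence);
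* a *stable fibration* if it is a level fibration and, for all $H$-representations $V,W$, the square
$$\begin{array}{ccc}X(W)^H&\longrightarrow&\operatorname{map}_*^H(S^V,X(V\oplus W))\\ \downarrow&&\downarrow\\ Y(W)^H&\longrightarrow&\operatorname{map}_*^H(S^V,Y(V\oplus W))\end{array}\tag{1}$$
is homotopy cartesian;
* a *cofibration* if every latching map $\nu_mf\colon L_mY\cup_{L_mX}X(\mathbb R^m)\to Y(\mathbb R^m)$ is a $\mathcal Com$-cofibration of $(G\times O(m))$-spaces and $O(m)$ acts freely off its image;
* an *h-cofibration* if it has the homotopy extension property.

Here $L_mX$ is the value at $\mathbb R^m$ of the left Kan extension of $X$ from dimensions less than $m$. We call $X$ a *$G$-$\Omega$-spectrum* if the upper map in (1) is always a weak equivalence. The symbol $\square$ denotes the pushout product.

**Theorem A.** *Let $G$ be a Lie group.*

1. *The $\pi_*$-isomorphisms, stable fibrations and cofibrations form a model structure on $G$-spectra.*
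2. *Every cofibration is an h-cofibration.*
3. *If $i$ is a cofibration and $j$ is a $G$-cofibration of based $G$-spaces, then $i\square j$ is a cofibration. It is a $\pi_*$-isomorphism if $i$ is one, or if $j^H$ is a weak equivalence for all compact $H$.*
4. *The model structure is proper, stable, topological and cofibrantly generated.*
5. *The fibrant objects are the $G$-$\Omega$-spectra.*
6. *The smash product makes this a symmetric monoidal model category satisfying the monoid axiom.*
7. *The tensor triangulated homotopy category is compactly generated by the objects $\Sigma^\infty_+G/H$ with $H$ compact. These corepresent the functors $\pi_0^H$.*

Parts 1–5 are the main structural theorem of the memoir [DHLPS, Thm. 1.2.22]. Parts 6 and 7 are its Propositions 1.2.28, 1.2.30 and 1.3.10 and Corollary 1.3.11.

### Previous proofs

Mandell and May [MM] constructed a stable model structure for compact $G$. Fausk [F, Prop. 6.5] obtained one for general $G$ by Bousfield localization. Theorem A, with its explicit fibrations, is due to [DHLPS]. Later work describes the underlying $\infty$-category [LNP, C] or treats a $G$-global variant [BL]. The simplest earlier proof of Theorem A that I know is the one in [DHLPS].

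The difficulty is to show that the generating acyclic cofibrations are $\pi_*$-isomorphisms, and that they remain so after smashing. The earlier proof takes three steps.

* It imports the case of a compact group from [MM, III.4.5].
* It shows that induction to $G$ preserves all $\pi_*$-isomorphisms. A cell induction over bifree spaces reduces this to [S, Cor. 3.2.21], which rests on the Wirthmüller isomorphism for compact Lie groups.
* It handles smash products by the invariance theorem for smashing with equivariant cell complexes [MM, III.3.11] and the flatness theorem [S, Thm. 3.5.10].

### What is new

Lemma 1 below replaces all three steps, together with the theorems they cite. It writes down a stable homotopy inverse over each compact piece of $G/H$. The formula leaves an arbitrary smash factor untouched. Thus the model structure, the pushout product axiom and the monoid axiom all follow from the same homotopy.

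Rotating one isometric embedding into an orthogonal one is a classical device. Approximate inverses of a related kind occur in Schwede's treatment of free global spectra [S, Thm. 4.1.29]. The formal steps in Sections 4 and 5 follow the usual pattern of [HSS, MMSS, MM], and we prove them here. The independent Section 6 gives a short proof of the memoir's vector bundle description of represented cohomology.

## 2. Standard inputs

Besides elementary homotopy theory of $G$-spaces and generalities on model categories, Theorem A uses three facts.

**(E1)** A smooth manifold with a smooth action of a compact Lie group $K$ is a $K$-CW complex [I, Thm. 7.1, Cor. 7.2]. In particular, representation spheres are finite $K$-CW complexes, and $G$-cofibrations restrict to $K$-cofibrations.

**(E2)** A euclidean $K$-vector bundle over a compact Hausdorff $K$-space $B$ embeds isometrically in $B\times U$ for some $K$-representation $U$. This is [Se, Prop. 2.4] followed by polar decomposition.

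**(E3)** The homotopy invariant functor $\pi_*^K$ has the following properties.

* (a) It takes wedges to sums and commutes with transfinite colimits along h-cofibrations. An h-cofibration $A\to B$ gives a natural long exact sequence for $A\to B\to B/A$.
* (b) Suspension and loops shift the degree by one. The unit and counit of their adjunction are $\pi_*$-isomorphisms.
* (c) For a $K$-representation $U$, put $(\operatorname{sh}^UX)(W)=X(U\oplus W)$. The adjoint structure map $\eta_X\colon X\to\Omega^U\operatorname{sh}^UX$ is a $\pi_*$-isomorphism.

The properties in (E3) are direct consequences of the colimit definition. For example, (c) says that replacing $V$ by $U\oplus V$ does not change the colimit. See [S, §3.1], especially 3.1.25, 3.1.30, 3.1.37 and 3.1.38.

Call a morphism *acyclic* if it is a $\pi_*$-isomorphism. By (a), acyclic h-cofibrations are closed under wedges, cobase change, transfinite composition and retracts.

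By (E1), the functor $\operatorname{map}_*^H(S^V,-)$ takes equivariant Serre fibrations and weak equivalences to ordinary ones. Passing to colimits shows that level equivalences are acyclic, and that a level fibration and its fibre have a long exact sequence in $\pi_*^H$.

## 3. The rotation lemma

Let $F_V$ be the free orthogonal spectrum corepresenting $X\mapsto X(V)$, and write $G\ltimes_HZ=G_+\wedge_HZ$. We use the point-set isomorphisms
$$F_V\wedge F_W\cong F_{V\oplus W},\qquad (G\ltimes_HZ)\wedge Y\cong G\ltimes_H(Z\wedge Y).\tag{2}$$

Put $T_V=F_V\wedge S^V$. Let $\mathbf L(V,W)$ be the space of linear isometric embeddings. The space $F_V(W)$ is the Thom space of the orthogonal complement bundle over $\mathbf L(V,W)$. Adding $V$ trivializes this bundle, so
$$T_V(W)=\mathbf L(V,W)_+\wedge S^W .$$
Hence $T_V$ is continuously contravariant in $V$, by precomposition. The isomorphism $T_U\wedge T_V\cong T_{U\oplus V}$ from (2) is induced by direct sum of embeddings, so it is natural in $U$ and $V$.

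The embedding $0\to V$ induces
$$\lambda_V\colon T_V\longrightarrow T_0=\mathbb S .$$
The right adjoint of $T_U\wedge-$ is $\Omega^U\operatorname{sh}^U$, and the adjoint of $\lambda_U\wedge X$ is $\eta_X$.

**Lemma 1.** *Let $V$ be an $H$-representation and $Z$ any $H$-spectrum. Then*
$$G\ltimes_H(\lambda_V\wedge Z)\colon\ G\ltimes_H(T_V\wedge Z)\longrightarrow G\ltimes_HZ$$
*is a $\pi_*$-isomorphism.*

*Proof.* Fix a compact subgroup $K$, and let $K\times H$ act on $G$ by $(k,h)g=kgh^{-1}$.

*Step 1: reduction to compact pieces.* Let $C$ range over the compact $(K\times H)$-invariant subsets of $G$. For a based $H$-space $A$, the spaces $C_+\wedge_HA$ are closed subspaces of $G_+\wedge_HA$.

Every compact subset $D$ of $G_+\wedge_HA$ lies in one of them. Otherwise $D$ would contain infinitely many non-basepoints whose images in $G/H$ are distinct and have no accumulation point. These would form an infinite closed discrete subset of $D$.

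Consequently $\pi_*^K(G\ltimes_HN)=\operatorname{colim}_C\pi_*^K(C_+\wedge_HN)$ for every $H$-spectrum $N$. So we may replace $G$ by one such $C$.

*Step 2: a functor.* For a $(K\times H)$-representation $P$, define the $K$-spectrum
$$\Phi(P)=(C_+\wedge T_P\wedge Z)/H .$$
An equivariant family of embeddings $e\colon C\to\mathbf L(P,Q)$ gives a $(K\times H)$-equivariant morphism
$$C_+\wedge T_Q\to C_+\wedge T_P,\qquad c\wedge\varphi\wedge w\mapsto c\wedge\varphi e_c\wedge w,$$
and hence a $K$-morphism $\Phi(e)\colon\Phi(Q)\to\Phi(P)$. This respects composition and homotopies of families. For a $K$-representation $U$ we have $\Phi(U\oplus P)=T_U\wedge\Phi(P)$.

We must show that $f=\Phi(0\to V)\colon\Phi(V)\to\Phi(0)$ is an isomorphism on $\pi_*^K$.

*Step 3: the inverse.* Apply (E2) to the $K$-vector bundle $C\times_HV\to C/H$. This gives a $K$-representation $U$ and an equivariant family $e\colon C\to\mathbf L(V,U)$. Put
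$$r=\Phi(e)\colon\ T_U\wedge\Phi(0)=\Phi(U)\longrightarrow\Phi(V).$$
By functoriality, $f\circ r=\lambda_U\wedge\Phi(0)$.

The two morphisms $r\circ(T_U\wedge f)$ and $\lambda_U\wedge\Phi(V)$ from $\Phi(U\oplus V)$ to $\Phi(V)$ are induced by the families $v\mapsto(e_cv,0)$ and $v\mapsto(0,v)$. These families are equivariantly homotopic through
$$v\longmapsto(\cos\theta\cdot e_cv,\ \sin\theta\cdot v),\qquad 0\le\theta\le\pi/2 .$$
So the adjoint $\tilde r\colon\Phi(0)\to\Omega^U\operatorname{sh}^U\Phi(V)$ of $r$ satisfies
$$(\Omega^U\operatorname{sh}^Uf)\circ\tilde r=\eta_{\Phi(0)},\qquad \tilde r\circ f\simeq\eta_{\Phi(V)} .$$
By (E3c), the first relation makes $\pi_*^K(\tilde r)$ injective and the second makes it surjective. The second relation then shows that $\pi_*^K(f)$ is bijective. ∎

The representation $U$ may depend on $K$ and $C$. This is why no representation of $G$ itself is needed.

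## 4. Cofibrations and fibrations

Write $i_n\colon\partial D^n_+\to D^n_+$ for the inclusion. Let $\mathcal I$ be the set of morphisms $(G\ltimes_HF_V)\wedge i_n$, where $n\ge0$, $H$ is compact, and $V$ runs through the isomorphism classes of $H$-representations.

Since $G\ltimes_HF_V$ corepresents $X\mapsto X(V)^H$, the $\mathcal I$-injective morphisms are the level fibrations that are level equivalences. The members of $\mathcal I$ are h-cofibrations, so all relative $\mathcal I$-cell complexes are too. By compactness, the domains of all generators used below are small with respect to h-cofibrations. The small object argument therefore applies.

**Lemma 2.** *The cofibrations are exactly the retracts of relative $\mathcal I$-cell complexes. In particular they are h-cofibrations.*

*Proof.* Let $\mathcal G_m$ be the family of compact subgroups of $G\times O(m)$ that meet $O(m)$ trivially. These are the graphs $\Delta$ of the representations $H\to O(m)$. If $V$ is such a representation, then $X(\mathbb R^m)^\Delta=X(V)^H$. So $p$ is $\mathcal I$-injective if and only if every $p(\mathbb R^m)$ is an acyclic $\mathcal G_m$-fibration.

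The condition on $\nu_m$ in the definition of a cofibration says precisely that $\nu_m$ is a $\mathcal G_m$-cofibration. Indeed, $\mathcal G_m$-cofibrations clearly satisfy the condition. Conversely, suppose that $\nu\colon P\to Q$ satisfies it. Factor $\nu$ as a $\mathcal G_m$-cofibration $P\to Q'$ followed by an acyclic $\mathcal G_m$-fibration $q$. For compact $\Delta\notin\mathcal G_m$ we have $(Q')^\Delta=P^\Delta=Q^\Delta$. Thus $q$ is an acyclic $\mathcal Com$-fibration, and lifting exhibits $\nu$ as a retract of $P\to Q'$.

Now let $i\colon A\to B$ be a cofibration and let $p\colon X\to Y$ be $\mathcal I$-injective. Extending a morphism $B\to X$ from dimensions less than $m$ to dimension $m$ amounts to extending $L_mB\to X(\mathbb R^m)$ equivariantly over $B(\mathbb R^m)$. So we can lift $i$ against $p$ inductively, by lifting $\nu_mi$ against $p(\mathbb R^m)$. Hence $i$ is a retract of a relative $\mathcal I$-cell complex.

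Conversely, $L_m$ preserves colimits, so cofibrations are closed under wedges, cobase change, transfinite composition and retracts. It remains to check the generators. The map $\nu_m$ of $(G\ltimes_HF_V)\wedge i_n$ is an isomorphism for $m\ne\dim V$. For $m=\dim V$ it is $((G\times O(m))/\Delta)_+\wedge i_n$, with $\Delta$ the graph of $V$. ∎

**Lemma 3.** *Let $i$ be a cofibration. If $j$ is a cofibration of $G$-spectra or a $G$-cofibration of based $G$-spaces, then $i\square j$ is a cofibration.*

*Proof.* It suffices to check generators. Since $i_n\square i_l\cong i_{n+l}$, we need
$$(G\ltimes_KF_W)\wedge Y\cong G\ltimes_K(F_W\wedge Y)$$
to be cofibrant for $Y=\Sigma^\infty_+G/\Gamma$ with $\Gamma$ closed, and for $Y=G\ltimes_HF_V$.

The functor $G\ltimes_K(F_W\wedge-)$ preserves colimits and takes $K\ltimes_LF_{V'}$ to $G\ltimes_LF_{W\oplus V'}$. So it suffices to build $Y$, as a $K$-spectrum, from cells $(K\ltimes_LF_{V'})\wedge D^n_+$.

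In the first case, apply (E1) to the $K$-manifold $G/\Gamma$. In the second, apply it to the $(K\times H)$-manifold $G$. As $H$ acts freely, each isotropy group $\Delta$ is the graph of a homomorphism $\alpha\colon L\to H$ with $L\le K$, and
$$((K\times H)/\Delta)_+\wedge_HF_V\cong K\ltimes_LF_{\alpha^*V}.\qquad∎$$

For $H$-representations $V$ and $W$, consider
$$\lambda=G\ltimes_H(\lambda_V\wedge F_W)\colon\quad A=G\ltimes_H(F_{V\oplus W}\wedge S^V)\longrightarrow B=G\ltimes_HF_W .$$
It corepresents the upper map of (1). The spectrum $B$ is cofibrant, and so is $A$, because $S^V$ is an $H$-CW complex. Hence the inclusion $c\colon A\to M$ into the mapping cylinder of $\lambda$ is a cofibration.

Let $\mathcal J$ be the set of all $c\square i_n$, as $H,V,W,n$ vary. Its members are cofibrations by Lemma 3.

**Lemma 4.** *The $\mathcal J$-injective morphisms are the stable fibrations.*

*Proof.* For $V=0$, the morphism $c\square i_n$ is isomorphic to $B\wedge(D^n\times0\to D^n\times[0,1])_+$. These morphisms detect the level fibrations.

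Let $p\colon X\to Y$ be a level fibration, and write $\operatorname{Map}$ for the space of $G$-morphisms. For any cofibration $A'\to M'$, the map
$$\operatorname{Map}(M',X)\to\operatorname{Map}(A',X)\times_{\operatorname{Map}(A',Y)}\operatorname{Map}(M',Y)\tag{3}$$
is a Serre fibration. This follows by adjunction, because
$$X^{D^n\times[0,1]}\to X^{D^n}\times_{Y^{D^n}}Y^{D^n\times[0,1]}$$
is a level fibration and a level equivalence, hence $\mathcal I$-injective.

Apply this to $c$ and to $*\to A$. The first case shows that $p$ lifts against all $c\square i_n$ if and only if (3) is a weak equivalence for $c$. The second shows that the target of that map is a homotopy pullback. Since $M\to B$ is a homotopy equivalence, the condition says that (1) is homotopy cartesian. ∎

**Lemma 5.** *If $j$ is a retract of a relative $\mathcal J$-cell complex and $Y$ is any $G$-spectrum, then $j\wedge Y$ is an acyclic h-cofibration.*

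*Proof.* By (2), the morphism $\lambda\wedge Y$ is the one in Lemma 1 with $Z=F_W\wedge Y$. So $c\wedge Y$ is an acyclic h-cofibration, and $(M/A)\wedge Y$ has trivial homotopy groups. The h-cofibration $(c\square i_n)\wedge Y$ has cofibre $(M/A)\wedge Y\wedge S^n$, so it is acyclic as well. The closure properties of acyclic h-cofibrations finish the proof. ∎

The last lemma follows the argument of [MM, Ch. III].

**Lemma 6.** *An acyclic stable fibration $p$ is a level equivalence.*

*Proof.* The fibre $N$ of $p$ has trivial homotopy groups. It is a $G$-$\Omega$-spectrum, as one sees by taking vertical fibres in (1). We claim that every $N(W)^H$ is weakly contractible.

Suppose not, and choose a counterexample with $H$ minimal. This is possible because closed subgroups of a compact Lie group satisfy the descending chain condition. Write $W=V\oplus\mathbb R^m$ with $V^H=0$, and consider
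$$N(\mathbb R^m)^H\longrightarrow\operatorname{map}_*^H(S^V,N(W))\longrightarrow N(W)^H,$$
where the second map restricts to $S^0\subset S^V$.

The first map is a weak equivalence because $N$ is a $G$-$\Omega$-spectrum. So is the second: $S^V$ is obtained from $S^0$ by attaching cells with isotropy $L\subsetneq H$, and each such $N(W)^L$ is weakly contractible by minimality. But $\pi_k(N(\mathbb R^m)^H)=\pi^H_{k-m}N=0$ for all $k\ge0$. This contradiction proves the claim.

Thus the Serre fibration $p(\mathbb R\oplus W)^H$ has weakly contractible fibre over the basepoint, and so it induces a weak equivalence on loop spaces. The homotopy cartesian square (1) with $V=\mathbb R$ now shows that $p(W)^H$ is a weak equivalence. ∎

## 5. Proof of Theorem A

**Parts 1, 2 and 5.** The $\pi_*$-isomorphisms satisfy two-out-of-three and are closed under retracts, and smallness was noted above. By the recognition theorem [H, Thm. 2.1.19], $\mathcal I$ and $\mathcal J$ generate a model structure once the following three conditions hold.

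* *Relative $\mathcal J$-cell complexes are acyclic $\mathcal I$-cofibrations.* This follows from Lemmas 2 and 3, and Lemma 5 with $Y=\mathbb S$.
* *$\mathcal I$-injective morphisms are acyclic and $\mathcal J$-injective.* They are level equivalences, hence acyclic, and both vertical maps in (1) are weak equivalences. Apply Lemma 4.
* *Acyclic $\mathcal J$-injective morphisms are $\mathcal I$-injective.* This follows from Lemmas 4 and 6.

Lemmas 2 and 4 identify the cofibrations and fibrations. Part 2 is contained in Lemma 2. Part 5 is the case $Y=*$ of (1).

**Parts 3 and 6.** Let $i\colon A\to B$ be a cofibration, and let $j\colon P\to Q$ be a cofibration of $G$-spectra or a $G$-cofibration of based spaces. Then $i\square j$ is a cofibration by Lemma 3.

Suppose that $i$ is acyclic. By Lemma 5, $i\wedge P$ is an acyclic h-cofibration. Hence so is its cobase change
$$A\wedge Q\to A\wedge Q\cup_{A\wedge P}B\wedge P.$$
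The composite of this with $i\square j$ is $i\wedge Q$, which is acyclic by Lemma 5. So $i\square j$ is acyclic. By symmetry, the same holds if $j$ is an acyclic cofibration of spectra.

Suppose instead that $j$ is a map of spaces and all $j^H$ are weak equivalences. For compact $K$, (E1) and the equivariant Whitehead theorem make $P$ a $K$-equivariant strong deformation retract of $Q$. The source and target of $i\square j$ then both deformation retract $K$-equivariantly onto $B\wedge P$. So $i\square j$ is acyclic.

For the unit axiom, let $\underline EG$ be a $G$-CW complex with compact isotropy groups whose fixed sets for compact subgroups are contractible. Then $\Sigma^\infty_+\underline EG$ is cofibrant. By (E1) and the Whitehead theorem, $\Sigma^\infty_+\underline EG\to\mathbb S$ is a $K$-homotopy equivalence for every compact $K$. It therefore stays acyclic after smashing with any $G$-spectrum.

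The monoid axiom is Lemma 5 together with the closure properties of acyclic h-cofibrations.

**Part 4.** The model structure is cofibrantly generated by construction and topological by part 3.

Cobase change preserves the cofibre of an h-cofibration, and base change preserves the fibre of a level fibration. The two long exact sequences and the five lemma therefore give left and right properness.

The pair $(-\wedge S^1,\Omega)$ is a Quillen adjunction by part 3, and a Quillen equivalence by (E3b). This is stability.

**Part 7.** The homotopy category of a stable symmetric monoidal model category is tensor triangulated. The spectrum $\Sigma^\infty_+G/H$ is cofibrant, so for fibrant $X$ we have
$$[\Sigma^\infty_+G/H,X]^G=\pi_0(X(0)^H)=\pi_0^HX .$$
Fibrant replacement extends the identification of the outer terms to all $X$.

By (E3a), wedges preserve $\pi_*$-isomorphisms and so compute coproducts in the homotopy category. Again by (E3a), each $\Sigma^\infty_+G/H$ is a compact object. Their shifts jointly detect zero objects, by the definition of $\pi_*$-isomorphism. ∎

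## 6. Supplement: the vector bundle description

Let $G$ be discrete, $X$ a finite proper $G$-CW complex, and $E$ a $G$-spectrum. A euclidean $G$-vector bundle $\xi$ on $X$ gives bundles $S^\xi$ and $E(\xi)$ with fibres $S^{\xi_x}$ and $E(\xi_x)$. For a subcomplex $A$, let $\Gamma_A(\xi;E)$ be the space of fibrewise based $G$-maps $S^\xi\to E(\xi)$ over $A$.

Isometric embeddings of bundles induce stabilization maps between these spaces. The group $E_G[\![X]\!]$ consists of the elements of all $\Gamma_X(\xi;E)$, modulo homotopy and stabilization. Addition is by pinching a trivial line summand. For $E=\mathbb S$ this is Lück's equivariant stable cohomotopy [L] in degree zero.

**Theorem B** (the comparison isomorphism of [DHLPS, Thm. 3.1.34]). *There is an isomorphism $[\Sigma^\infty_+X,E]^G\cong E_G[\![X]\!]$, natural in $X$ and $E$. It sends the class of a morphism $\Sigma^\infty_+X\to E$ to the class of the corresponding point of $\Gamma_X(0;E)=\operatorname{map}^G(X,E(0))$.*

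The original proof first establishes excision for $E_G[\![-]\!]$. We avoid that step by using only bundles defined on all of $X$. As in the original, the geometric input is a theorem of Lück and Oliver [LO, Cor. 2.7]: there is a $G$-vector bundle $\rho$ on $X$ whose fibre at each $x$ is a nonzero multiple of the regular representation of $G_x$.

*Proof.* Near each orbit, any $\xi$ embeds in a multiple of $\rho$. A finite partition of unity on the compact space $X/G$ combines these into an embedding $\xi\to n\rho$. Any two such embeddings become homotopic in $2n\rho$, by rotation. So the sequence $n\rho$ is cofinal up to homotopy among bundles on $X$, and so is the sequence $n\rho\oplus\mathbb R$. It follows that
$$h_{k-m}(A;E)=\operatorname{colim}_n\ \pi_k\Gamma_A(n\rho;\operatorname{sh}^{\mathbb R^m}E)$$
depends only on $k-m$, up to natural isomorphism, and that $h_0(X;E)=E_G[\![X]\!]$.

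Suppose that $A$ is obtained from $A'$ by attaching a cell $G/H\times D^d$. Over this cell, $\rho$ pulls back to $(G\times_HV)\times D^d$, where $V$ is a nonzero multiple of the regular representation of $H$. The restriction $\Gamma_A\to\Gamma_{A'}$ is therefore a base change of the Serre fibration
$$\operatorname{map}(D^d,P_n)\to\operatorname{map}(\partial D^d,P_n),\qquad P_n=\operatorname{map}_*^H(S^{nV},E(nV\oplus\mathbb R^m)).\tag{4}$$
Its fibre is $\Omega^dP_n$, and the $nV$ exhaust a complete $H$-universe. Taking $k$ and $m$ large and passing to the colimit over $n$ gives exact sequences, natural in $E$,
$$h_{q+1}(A';E)\to\pi^H_{q+d}E\to h_q(A;E)\to h_q(A';E)\to\pi^H_{q+d-1}E$$
for all $q\in\mathbb Z$. By induction on cells and the five lemma, $E\mapsto E_G[\![X]\!]$ inverts $\pi_*$-isomorphisms.

By functorial fibrant replacement, we may now assume that $E$ is a $G$-$\Omega$-spectrum. Then each $P_0\to P_n$ is a weak equivalence. Induction over the homotopy pullbacks given by (4) shows that each $\Gamma_X(0;E)\to\Gamma_X(n\rho;E)$ is a weak equivalence. Hence the natural map
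$$[\Sigma^\infty_+X,E]^G=\pi_0\Gamma_X(0;E)\longrightarrow E_G[\![X]\!]$$
is bijective. It is additive because both sums come from the loop coordinate in $E(0)\simeq\Omega E(\mathbb R)$. ∎

## References

[BL] E. Brink and T. Lenz, *Global ∞-categories and global Thom spectra*, arXiv:2608.28504.

[C] B. Cnossen, *Twisted ambidexterity in equivariant homotopy theory*, arXiv:2303.00736.

[DHLPS] D. Degrijse, M. Hausmann, W. Lück, I. Patchkoria and S. Schwede, *Proper equivariant stable homotopy theory*, Mem. Amer. Math. Soc. 288 (2023), no. 1432; arXiv:1908.00779.

[F] H. Fausk, *Equivariant homotopy theory for pro-spectra*, Geom. Topol. 12 (2008), 103–176.

[H] M. Hovey, *Model categories*, Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.

[HSS] M. Hovey, B. Shipley and J. Smith, *Symmetric spectra*, J. Amer. Math. Soc. 13 (2000), 149–208.

[I] S. Illman, *The equivariant triangulation theorem for actions of compact Lie groups*, Math. Ann. 262 (1983), 487–501.

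[L] W. Lück, *The Burnside ring and equivariant stable cohomotopy for infinite groups*, Pure Appl. Math. Q. 1 (2005), 479–541.

[LNP] S. Linskens, D. Nardin and L. Pol, *Global homotopy theory via partially lax limits*, arXiv:2206.01556.

[LO] W. Lück and B. Oliver, *The completion theorem in K-theory for proper actions of a discrete group*, Topology 40 (2001), 585–616.

[MM] M. A. Mandell and J. P. May, *Equivariant orthogonal spectra and S-modules*, Mem. Amer. Math. Soc. 159 (2002), no. 755.

[MMSS] M. A. Mandell, J. P. May, S. Schwede and B. Shipley, *Model categories of diagram spectra*, Proc. London Math. Soc. 82 (2001), 441–512.

[S] S. Schwede, *Global homotopy theory*, New Math. Monogr. 34, Cambridge Univ. Press, 2018.

[Se] G. Segal, *Equivariant K-theory*, Publ. Math. IHÉS 34 (1968), 129–151.
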